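\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\sph{\mathbb{S}}
\def\id{{\rm id}}
\def\dist{{\rm dist}}
\def\qed{\hskip5pt \vrule height4pt width4pt depth0pt \par}

\begin{document}

\title{A dichotomy for the quantum chromatic gap of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For every hypergraph colouring rule given by a polymatroid, either all quantum
colourable hypergraphs are classically $2$--colourable, or their chromatic
number is unbounded. In particular, for every $k\geq3$ there are $k$--uniform
hypergraphs of arbitrarily large chromatic number that have a quantum rainbow
colouring with $k-1$ colours, and the number $k-1$ is optimal.
\end{abstract}

\medskip
\noindent
{\bf Math.Subj.Classification}: 05C15, 05C65, 55M20, 81P13, 81P45

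\section{Introduction}

Two players who share entanglement can sometimes convince a referee, with
certainty, that they hold a colouring which does not exist. For graphs this led
to the quantum chromatic number \cite{CMNSW} and to quantum homomorphisms
\cite{MR}, which were extended to arbitrary constraints in \cite{ABSZ}. For a
long time the largest known gap between the quantum and the classical chromatic
number was exponential. Ciardo \cite{Ci2} showed that a quantum version of the
$d$--to--$1$ conjecture would give quantum $3$--colourable graphs of unbounded
chromatic number, and Ciardo and Mottet \cite{CM} have recently obtained this
conclusion unconditionally.

This is one case of a general problem: to decide for which pairs of constraints
a quantum solution of the stronger one forces a classical solution of the weaker
one. By \cite{Ci1} the answer depends only on the polymorphisms of the pair, but
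no classification is known. The basic examples in higher arity come from
hypergraphs. The weak requirement is that no edge be monochromatic. The strong
one may be that every edge see all the colours (rainbow colouring), that no edge
see a colour twice (strong colouring), or that every edge be almost evenly split
(low discrepancy).

The method of \cite{Ci2} transports quantum solutions along hardness reductions.
For the tightest hypergraph rules such reductions have been a difficulty even
classically. For rainbow colourings of $k$--uniform hypergraphs the
NP--hardness results of \cite{GL,ABP} use about $k/2$ and $k-2\sqrt{k}$ colours,
and those of \cite{GS} reach $k-1$ colours only for small $k$.

In this paper we determine exactly when the gap is unbounded for two classes of
rules. The first consists of all polymatroid rules, in every arity; it contains
every rule that prescribes lower and upper bounds for the multiplicities of the
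colours. The second consists of all symmetric rules of prime arity with
connected links; its case $k=2$ contains the unbounded gap of \cite{CM}. In both
classes the only obstruction to an unbounded gap is one real linear equation
satisfied by all the allowed tuples.

The proof uses no hardness reduction. The lower bound on the chromatic number
comes from Dold's theorem, which forbids equivariant maps from a highly
connected free $\mathbb Z/p$--space to the three--sphere. The quantum colouring
comes from the fact that such maps do exist if their values are allowed to be
measurements that commute locally. In the last section we describe some
consequences and the cases that remain open.

\section{Quantum colourings of hypergraphs}

A \emph{rule} of arity $k\geq2$ is a nonempty subset $R\subseteq A^k$, where $A$
is a finite set of letters. It is \emph{symmetric} if it is stable under
permutations of the $k$ positions. A \emph{hypergraph} $X$ is a finite set of
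vertices with a set of edges, each edge being an ordered $k$--tuple of distinct
vertices. For symmetric rules the order plays no role. The chromatic number
$\chi(X)$ is the least number of colours in a vertex colouring with no
monochromatic edge.

A \emph{measurement} with values in a set $Y$ is a family $(P(y))_{y\in Y}$ of
mutually orthogonal projections of a nonzero finite dimensional Hilbert space,
almost all zero, whose sum is the identity $I$. Following \cite{ABSZ}, a
\emph{quantum $R$--colouring} of $X$ assigns to each vertex $v$ a measurement
$P_v$ with values in $A$, all on the same space. For each edge $(v_1,\dots,v_k)$
the measurements $P_{v_1},\dots,P_{v_k}$ must commute and satisfy
\begin{equation}\label{qcol}
P_{v_1}(a_1)\cdots P_{v_k}(a_k)=0\qquad\mbox{if }(a_1,\dots,a_k)\notin R\;.
\end{equation}
These data give a perfect entangled strategy for the game in which one player
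colours an edge and the other one of its vertices.

We call $R$ \emph{balanced} if there is a function $f:A\to\R\setminus\{0\}$ with
\begin{equation}\label{bal}
f(a_1)+\dots+f(a_k)=0\qquad\mbox{for all }(a_1,\dots,a_k)\in R\;.
\end{equation}
The first Lemma is the usual hyperplane rounding of vectors with zero sum
(see {\it e.g.} \cite{BGS}).

\begin{lemma}\label{round}
If $R$ is balanced and $X$ has a quantum $R$--colouring, then $\chi(X)\leq2$.
\end{lemma}
{\it Proof}. The operators $T_v=\sum_af(a)P_v(a)$ are nonzero. By (\ref{qcol})
and (\ref{bal}) they sum to zero on every edge. Choose a real linear functional
$\lambda$ that vanishes on none of them, and colour $v$ by the sign of
$\lambda(T_v)$. \qed

\medskip
An \emph{$R$--word} is a word in which any $k$ consecutive letters form a tuple
of $R$. We call $R$ \emph{aperiodic} if there are two nonempty finite words
$W_1,W_2$ of coprime lengths such that every concatenation of copies of them is
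an $R$--word.

Let now $R$ be symmetric. A \emph{move} passes from a tuple of $R$ to a tuple of
$R$ that differs from it in at most one position. The \emph{components} of $R$
are the classes of tuples joined by sequences of moves. We consider two
conditions.

\begin{itemize}
\item[(a)] $R$ is a \emph{polymatroid rule}. This means that the set
$E\subseteq\mathbb Z^A$ of the multiplicity vectors of its tuples satisfies the
exchange axiom of \cite{Mu}: if $u,v\in E$ and $u_a>v_a$, then there is $b$ with
$u_b<v_b$ such that $u-e_a+e_b$ and $v+e_a-e_b$ both belong to $E$.
\item[(b)] $k$ is prime and $R$ has \emph{connected links}. This means that
whenever $t,t'\in R$ and the letter $t_i$ occurs in $t'$, some sequence of moves
leaving position $i$ untouched takes $t$ to a rearrangement of $t'$.
\end{itemize}
Any rule defined by bounds $l_a\leq u_a\leq m_a$ satisfies (a), because every $b$
with $u_b<v_b$ works.

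The next proof uses the stabilizer of a component in the symmetric group $S_k$.
This is Joswig's group of projectivities \cite{Jo}; for its relation to tight
cycles see also \cite{Sa}.

\begin{lemma}\label{alt}
A symmetric rule that satisfies {\rm(a)} or {\rm(b)} is balanced or aperiodic.
\end{lemma}
{\it Proof}. We first show that $R$ is aperiodic if some component is stable
under a $k$--cycle. After renumbering the positions, there is a sequence of moves
$t=t^{(0)},t^{(1)},\dots,t^{(m)}=(t_2,\dots,t_k,t_1)$ with $m\geq1$. Read tuples
as words and put
$$
W_1=t\;,\qquad W_2=t^{(0)}t^{(1)}\cdots t^{(m-1)}\,t_2\cdots t_k\;.
$$
The lengths $k$ and $mk+k-1$ are coprime. Both words begin with $t$, so it is
enough to check that $W_1t$ and $W_2t$ are $R$--words. The first is $tt$, and the
second is an initial part of $t^{(0)}\cdots t^{(m)}t^{(m)}$. If $t',t''$ differ
by a move, then any $k$ consecutive letters of $t't''$ are a rearrangement of
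$t'$ or of $t''$. This proves the claim.

Assume (a) and fix $t\in R$. Write $t[i\to b]$ for the tuple obtained by putting
$b$ in position $i$. Join two positions $i\neq j$ if there is a letter $b$ with
$t[i\to b]\in R$ and $t[j\to b]\in R$. In that case the moves
$$
(t_i,t_j)\to(b,t_j)\to(b,t_i)\to(t_j,t_i)
$$
in these two positions show that the transposition $(ij)$ stabilizes the
component of $t$. If the graph on the positions is connected, these
transpositions generate $S_k$, and $R$ is aperiodic.

Otherwise let $J$ be a connected component of that graph, and let $S$ be the set
of letters $b$ such that $t[i\to b]\in R$ for some $i\in J$. Whenever
$t[i\to b]\in R$, we then have $b\in S$ if and only if $i\in J$. This applies in
particular to $b=t_i$. Let $u$ be the multiplicity vector of $t$ and put
$\ell(v)=\sum_{a\in S}v_a$, so that $\ell(u)=|J|$. Given $v\in E$ with $v\neq u$,
take $a,b$ as in the exchange axiom. Since $u-e_a+e_b\in E$, the letters $a,b$
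are both in $S$ or both outside it. Hence $\ell(v)=\ell(v+e_a-e_b)$, and
$v+e_a-e_b\in E$ is closer to $u$. By induction $\ell=|J|$ on $E$. Therefore
\begin{equation}\label{eff}
f=k-|J|\ \mbox{ on }S\;,\qquad f=-|J|\ \mbox{ outside }S
\end{equation}
satisfies (\ref{bal}).

Assume (b). Let $K$ be a component and $\Gamma\subseteq S_k$ its stabilizer. If
$\Gamma$ is transitive, then it contains a $k$--cycle by Cauchy's theorem, and
$R$ is aperiodic. So suppose that no stabilizer is transitive. Let $J$ be an
orbit of $\Gamma$ and $S=\{t_i\,|\,t\in K,\ i\in J\}$. If $t,t'\in K$ and
$t_i=t'_j$, then by (b) there is a permutation $\sigma$ carrying position $j$ to
position $i$ with $\sigma t'\in K$. Thus $\sigma\in\Gamma$, and $i,j$ are in the
same orbit. It follows that every tuple of $S_kK$ has exactly $|J|$ entries in
$S$, so (\ref{eff}) satisfies (\ref{bal}) on $S_kK$. By (b), distinct sets $S_kK$
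use disjoint sets of letters. These functions can therefore be combined, and $R$
is balanced. \qed

\medskip
A word is \emph{$L$--separated} if any two of its letters at distance between $1$
and $L$ are different. The last Lemma of this section is the marker construction
of symbolic dynamics \cite{Kr}.

\begin{lemma}\label{marker}
Let $R$ be aperiodic, $L\geq|W_1||W_2|$, $s\geq1$ and $r=(s+2)L+1$. There is a
map $F:\{1,\dots,s\}^{2r+1}\to A$ such that
$$
\big(F(b_0\cdots b_{2r}),\ F(b_1\cdots b_{2r+1}),\ \dots,\
F(b_{k-1}\cdots b_{2r+k-1})\big)\in R
$$
for every $L$--separated word $b_0\cdots b_{2r+k-1}$ in the letters $1,\dots,s$.
\end{lemma}
{\it Proof}. Every integer $m>L$ is the length of a concatenation of copies of
$W_1$ and $W_2$. Fix one for each $m$.

Consider a two--sided infinite $L$--separated word. For $b=1,\dots,s$ in turn,
mark every position that carries $b$ and has no earlier mark within distance $L$.
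Consecutive marks are then at a distance between $L+1$ and $2L+1$. Whether a
position is marked depends only on the letters within distance $sL$ of it. For
consecutive marks $i<i'$, write the chosen concatenation of length $i'-i$ in the
positions $i,\dots,i'-1$. The result is an $R$--word, and its letter at any
position is a fixed function $F$ of the original letters within distance $r$.
Extend $F$ arbitrarily to the remaining words.

Finally, the finite word in the statement extends to an infinite $L$--separated
word: at each end, keep appending the letter found $L+1$ places away. \qed

\section{Quantum colourable hypergraphs of large chromatic number}

Let $Z$ and $Y$ be metric spaces. A \emph{quantum map} $\varphi:Z\to Y$ of
dimension $d$ assigns to each $x\in Z$ a measurement $\varphi_x$ on $\R^d$ with
values in $Y$, subject to a local condition. Every point must have a
neighbourhood $U$ on which
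\begin{equation}\label{loc}
\varphi_x=\sum_j\delta_{f_j(x)}\,Q_j\;,\qquad\mbox{that is,}\qquad
\varphi_x(y)=\sum_{j:\,f_j(x)=y}Q_j\;,
\end{equation}
where the $f_j:U\to Y$ are continuous and the $Q_j$ are fixed, nonzero, mutually
orthogonal projections with sum $I$.

For a map $g$ defined on $Y$, we write $g_*P$ for the measurement obtained by
applying $g$ to the outcome of $P$. If a group acts on $Z$ and $Y$, then
$\varphi$ is \emph{equivariant} when $\varphi_{gx}=g_*\varphi_x$.

Let $p\geq5$ be a prime, $\omega=e^{2\pi i/p}$ and $G=\langle\omega\rangle$. The
group $G$ acts by left multiplication on the sphere $\sph^3$ of unit quaternions.
Let $E_n=G*\dots*G$ be the join of $n+1$ copies of $G$. It is a compact
$(n-1)$--connected polyhedron on which $G$ acts freely, and we give it an
invariant metric.

Dold's theorem (\cite{Do}; see also \cite[Section 6.2]{Ma}) states that there is
no continuous equivariant map from an $(n-1)$--connected $G$--space to a finite
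free $G$--complex of dimension less than $n$. In particular there is none from
$E_n$ to $\sph^3$ when $n\geq4$. For quantum maps this obstruction disappears.

\begin{proposition}\label{qdold}
For every $n$ there is an equivariant quantum map $E_n\to\sph^3$ of dimension
$p^n$.
\end{proposition}

We defer the proof to Section 4 and turn to the main result.

\begin{proposition}\label{main}
{\rm(i)} If $R$ is an aperiodic rule, then for every $c$ there is a finite
hypergraph $X$ that has a quantum $R$--colouring and satisfies $\chi(X)>c$.

{\rm(ii)} Let $R$ be a polymatroid rule, or a symmetric rule of prime arity with
connected links. If $R$ is balanced, then every quantum $R$--colourable
hypergraph is $2$--colourable. If $R$ is not balanced, then the quantum
$R$--colourable hypergraphs have unbounded chromatic number.
\end{proposition}
{\it Proof}. Part (ii) follows from part (i) and Lemmas \ref{round} and
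\ref{alt}. We prove (i).

\smallskip
{\it The parameters}. Fix $L\geq\max(k,|W_1||W_2|)$ and a prime $p>\max(L,3)$.
Put $\gamma=\min_{0<j<p}|\omega^j-1|$. Partition $\sph^3$ into finitely many sets
of diameter less than $\gamma/3$, numbered $1,\dots,s$, and let $b(z)$ be the
number of the set containing $z$. Take $r$ and $F$ from Lemma \ref{marker}. Let
$N$ be the number obtained from $c^{k-1}$ by applying $2r+k-2$ times the map
$m\mapsto2^m$, and put $n=N(p-1)$.

Let $\varphi:E_n\to\sph^3$ be given by Proposition \ref{qdold}. Cover $E_n$ by
open sets $U$ on which (\ref{loc}) holds and every $f_j(U)$ has diameter less
than $\gamma/3$. By compactness there is $\varepsilon>0$ such that every subset
of diameter at most $(2r+k)\varepsilon$ lies in one of these sets.

\smallskip
{\it The hypergraph}. Choose a finite set $V\subset E_n$ such that every point of
$E_n$ is at distance less than $\varepsilon/2$ from $V$. Let $D$ be the directed
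graph on $V$ with an arc $x\to x'$ whenever $\dist(\omega x,x')\leq\varepsilon$.
An \emph{$m$--walk} is a sequence $x_0\to\dots\to x_{m-1}$ in $D$. The vertices
of $X$ are the $(2r+1)$--walks. Each $(2r+k)$--walk gives an edge, made of its
$k$ consecutive $(2r+1)$--subwalks.

\smallskip
{\it The quantum colouring}. Let $x_0,\dots,x_{m-1}$ be a walk with $m\leq2r+k$,
and put $y_i=\omega^{-i}x_i$. Consecutive points $y_i$ are at distance at most
$\varepsilon$, so all of them lie in one set $U$ of the cover. By equivariance
\begin{equation}\label{diag}
\varphi_{x_i}=\sum_j\delta_{z_{ij}}Q_j\;,\qquad z_{ij}=\omega^if_j(y_i)\;,
\end{equation}
with the same $Q_j$ for all $i$. For $0<|i-i'|\leq L$ we have
$|z_{ij}-z_{i'j}|>\gamma-\gamma/3$. Hence, for each $j$, the word
$b(z_{0j})b(z_{1j})\cdots$ is $L$--separated. Moreover
$\varphi_{x_i}\neq\varphi_{x_{i'}}$ for such $i,i'$, so $x_i\neq x_{i'}$. This
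shows that the $k$ vertices of an edge are distinct.

For a vertex $v=(x_0,\dots,x_{2r})$ define
$$
P_v(a)=\sum\varphi_{x_0}(z_0)\cdots\varphi_{x_{2r}}(z_{2r})\;,
$$
where the sum is over all $z_0,\dots,z_{2r}$ with $F(b(z_0)\cdots b(z_{2r}))=a$.
This formula does not involve the choice of $U$. By (\ref{diag}), $P_v(a)$ is the
sum of the $Q_j$ with $F(b(z_{0j})\cdots b(z_{2r,j}))=a$, so $P_v$ is a
measurement. Now apply (\ref{diag}) to the walk that defines an edge. The
projections of its $k$ vertices are all sums of the same $Q_j$, hence they
commute. On the range of each $Q_j$ their outcomes form a tuple of $R$, by Lemma
\ref{marker}. Thus (\ref{qcol}) holds.

\smallskip
{\it The chromatic number}. Suppose that $\chi(X)\leq c$. We first descend to $D$
by the arc graph argument of \cite{HE}, which is also used in \cite{Ci2}. Call a
colouring of the $m$--walks \emph{proper} if the initial and the final
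$m$--subwalk of each $(m+1)$--walk have different colours.

Colour each $(2r+k-1)$--walk by the ordered list of the colours of its $k-1$
subwalks that are vertices of $X$. If the two lists coming from a $(2r+k)$--walk
were equal, its edge would be monochromatic. So this is a proper colouring with
$c^{k-1}$ colours.

Given a proper colouring of the $(m+1)$--walks, colour an $m$--walk $w$ by the
set $C(w)$ of the colours of the $(m+1)$--walks that begin with $w$. Let $W$ be
an $(m+1)$--walk that begins with $w$ and ends with $w'$. Its colour belongs to
$C(w)$, and by properness it does not belong to $C(w')$. So the new colouring is
proper. After $2r+k-2$ such steps we obtain a partition of $V$ into nonempty sets
$V_1,\dots,V_{N'}$, with $N'\leq N$, none of which contains an arc.

Put $h_a(x)=\max\{0,\varepsilon/2-\dist(x,V_a)\}$. For each $x\in E_n$ there is
$a$ with $h_a(x)>0$. For this $a$ we have $h_a(\omega x)=0$, since otherwise
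$V_a$ would contain an arc. Therefore
$$
x\longmapsto\Big(h_a(\omega^jx)-\frac1p\sum_{l=0}^{p-1}h_a(\omega^lx)\Big)_{a,j}
$$
is a nowhere vanishing equivariant map from $E_n$ to the sum of $N'$ copies of
the real representation $\{\xi\in\R^p\,|\,\sum_j\xi_j=0\}$ of $G$. Since $p$ is
prime, $G$ acts freely on the unit sphere of this sum. That sphere has dimension
$N'(p-1)-1<n$, which contradicts Dold's theorem. \qed

\section{Proof of the existence of equivariant quantum maps}

A continuous equivariant map $\sph^3\to\sph^3$ has degree congruent to $1$ modulo
$p$, so it is never homotopic to a constant. For quantum maps the degree takes
values in a larger group. We shall show that in this group the class of the
identity is divisible by $p$. This gives an equivariant quantum self--map of
$\sph^3$ that is homotopic to a constant, and Proposition \ref{qdold} follows by
iterating it.

We first record the operations that preserve the local condition (\ref{loc}). A
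quantum map can be precomposed with a continuous map. Quantum maps defined on
open sets can be glued if they agree on the overlaps. Two quantum maps
$\varphi:Z\to Y$ and $\psi:Y\to Y'$ can be composed, as in \cite{ABSZ}, by
\begin{equation}\label{comp}
(\psi\circ\varphi)_x(y')=\sum_y\varphi_x(y)\otimes\psi_y(y')\;.
\end{equation}
Indeed, suppose that $\varphi=\sum_j\delta_{f_j}Q_j$ near $x$ and
$\psi=\sum_l\delta_{g_{jl}}Q'_{jl}$ near $f_j(x)$. Then
$\psi\circ\varphi=\sum_{j,l}\delta_{g_{jl}\circ f_j}\,Q_j\otimes Q'_{jl}$ near
$x$. Composition multiplies dimensions and preserves equivariance.

A \emph{homotopy} is a quantum map defined on $Z\times[0,1]$. After
reparametrizing the interval we may assume that it is stationary near both ends,
so homotopies can be concatenated. A quantum map to $\sph^3$ is \emph{trivial} at
a point if its value there is $\delta_1I$. It is \emph{null--homotopic} if it is
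homotopic to the everywhere trivial map.

\subsection{Measures with values in $\F_p$}

The following Lemma is a finite dimensional relative of the theorem of Harding,
Jager and Smith \cite{HJS} on measures with values in finite abelian groups. We
give a direct proof.

\begin{lemma}\label{measure}
Let $p\geq5$ be a prime. Let $\mu$ be a function from the orthogonal projections
of $\R^p$ to $\F_p$ such that $\mu(Q+Q')=\mu(Q)+\mu(Q')$ whenever $QQ'=0$. Then
$\mu(I)=0$.
\end{lemma}
{\it Proof}. Call $f$, from the unit vectors of $\R^p$ to $\F_p$, a \emph{frame
function} if $f(-x)=f(x)$ and if $f(x)+f(x')$, for orthonormal $x,x'$, depends
only on the plane they span. Let ${\cal F}$ be the space of frame functions
modulo constants. The restriction of $\mu$ to lines is a frame function. If it is
constant, then $\mu(I)$ is a sum of $p$ equal terms and vanishes. It is therefore
enough to prove that ${\cal F}=0$.

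Let $f$ be a frame function and $0<t<1$. For orthonormal $x,z$ put
$$
h_t(x,z)=\tfrac12\big(f(\sqrt t\,x+\sqrt{1-t}\,z)+f(\sqrt t\,x-\sqrt{1-t}\,z)\big)\;.
$$
This function is even in each variable. Let $T$ be an isometry from a plane $H$
onto a plane $H'\perp H$, and let $x_1,x_2$ be an orthonormal basis of $H$. For
either sign, the vectors $\sqrt t\,x_i\pm\sqrt{1-t}\,Tx_i$, $i=1,2$, form an
orthonormal basis of a plane that does not depend on $x_1,x_2$. Hence
\begin{equation}\label{sum}
h_t(x_1,Tx_1)+h_t(x_2,Tx_2)
\end{equation}
does not depend on the basis. If $\rho$ is a reflection of $H$, we compute
(\ref{sum}) in an eigenbasis of $\rho$ and see that it takes the same value for
$T$ and $T\rho$. Reflections generate the orthogonal group, so (\ref{sum})
depends only on $H$ and $H'$. In particular, for orthonormal $x,x',z,z'$,
\begin{equation}\label{rect}
h_t(x,z)-h_t(x',z)=h_t(x,z')-h_t(x',z')\;.
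\end{equation}

Equation (\ref{rect}) remains true if we only assume that $x,x'$ are orthogonal
to $z,z'$. To drop the condition $z\perp z'$, compare both $z$ and $z'$ with a
unit vector orthogonal to all four vectors, which exists because $p\geq5$. Then
drop the condition $x\perp x'$ in the same way. The left side of (\ref{rect}) is
thus a function $\Delta(x,x')$ of two arbitrary unit vectors. Choosing $z$
orthogonal to $x,x',x''$ gives $\Delta(x,x')+\Delta(x',x'')=\Delta(x,x'')$.
Consequently
$$
h_t(x,z)=\alpha_t(x)+\beta_t(z)\qquad(x\perp z)\;,
$$
where $\alpha_t$ is unique up to a constant. Since (\ref{sum}) depends only on
the two planes, $\alpha_t$ is a frame function. So $f\mapsto\alpha_t$ defines a
linear operator $M_t$ on ${\cal F}$. We claim that
\begin{equation}\label{ops}
M_t+M_{1-t}=\id\;,\qquad M_sM_t=M_{st}\qquad(0<s,t<1)\;.
\end{equation}

The four vectors that occur in $h_t(x,z)+h_{1-t}(x,z)$ form two orthonormal bases
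of the plane of $x$ and $z$. This sum is therefore $f(x)+f(z)$. Comparing two
values of $x$, with $z$ orthogonal to both, gives the first identity.

For the second, take orthonormal $x,y,z$ and average $f$ over the four vectors
$$
\sqrt{st}\,x\pm\sqrt{(1-s)t}\,y\pm\sqrt{1-t}\,z\;.
$$
Write them first as $\sqrt t\,(\sqrt s\,x\pm\sqrt{1-s}\,y)\pm\sqrt{1-t}\,z$. This
shows that the average is $(M_sM_tf)(x)$ plus a function of $(y,z)$. Write them
next as $\sqrt{st}\,x\pm\sqrt{1-st}\,w$, where $w$ runs over two unit vectors
that depend only on $(y,z)$. This shows that the average is $(M_{st}f)(x)$ plus a
function of $(y,z)$. Comparing two values of $x$, with $y,z$ orthogonal to both,
proves the second identity.

For $s+t<1$ the identities (\ref{ops}) give
$$
M_s+M_t=\big(M_{s/(s+t)}+M_{t/(s+t)}\big)M_{s+t}=M_{s+t}\;.
$$
Hence $\id=M_{1/p}+M_{(p-1)/p}=pM_{1/p}=0$, and ${\cal F}=0$. \qed

\subsection{A null--homotopic equivariant map of $\sph^3$}

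\begin{lemma}\label{null}
There is an equivariant quantum map $\Phi:\sph^3\to\sph^3$ of dimension $p$ that
is null--homotopic.
\end{lemma}
{\it Proof}. Consider the quantum maps $\R^3\to\sph^3$ of dimension $p$ that are
trivial outside a compact set. Let $\Pi$ be the set of their classes under
homotopies that are trivial outside a compact set. Add two classes by placing
representatives in disjoint cubes. This makes $\Pi$ an abelian group. The usual
proof for $\pi_3$ applies, because it only reparametrizes the domain and glues
maps along open sets on which they are trivial.

Fix a continuous map $\iota:\R^3\to\sph^3$ of degree one that equals $1$ outside
a compact subset of the open unit ball. For a projection $Q$ let $[Q]\in\Pi$ be
the class of $\delta_{\iota(x)}Q+\delta_1(I-Q)$. If $QQ'=0$ and $v$ is a long
vector, the homotopy
$$
\delta_{\iota(x)}Q+\delta_{\iota(x-tv)}Q'+\delta_1(I-Q-Q')\;,\qquad0\leq t\leq1\;,
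$$
shows that $[Q+Q']=[Q]+[Q']$. By Lemma \ref{measure}, every linear functional on
the $\F_p$--vector space $\Pi/p\Pi$ vanishes on $[I]$. Hence there is
$\beta\in\Pi$ with
\begin{equation}\label{divide}
[I]+p\beta=0\;.
\end{equation}

Represent $\beta$ by a quantum map $u$ that is trivial outside a compact subset
of the open unit ball. Choose orientation preserving smooth embeddings $e,e'$ of
the closed unit ball in $\sph^3$ such that the images of
$e',e,\omega e,\dots,\omega^{p-1}e$ are disjoint. Define a quantum map
$\Theta:\sph^3\to\sph^3$ by $\Theta_{\omega^je(y)}=u_y$, and let it be trivial
elsewhere. Then $\Theta_{\omega x}=\Theta_x$. Let $\ell_x$ denote left
multiplication by the quaternion $x$, and put
$$
\Phi_x=(\ell_x)_*\Theta_x\;.
$$
This is an equivariant quantum map.

Let $\iota'$ be the continuous map that equals $\iota\circ e'^{-1}$ on the image
of $e'$ and $1$ elsewhere. It has degree one, so there is an ordinary homotopy
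$a_t$ from the identity of $\sph^3$ to $\iota'$. Then $(\ell_{a_t(x)})_*\Theta_x$
is a homotopy that starts at $\Phi$. It ends at the quantum map made of one copy
of $\delta_\iota I$ and $p$ copies of $u$, placed in disjoint balls.

By the disc theorem \cite[Chapter 8]{Hi}, any two orientation preserving smooth
embeddings of a finite disjoint union of closed $3$--balls in $\sph^3$ are
ambient isotopic. We may therefore move our $p+1$ balls to distant translates of
the unit ball in $\R^3=\sph^3\setminus\{\infty\}$. The resulting map represents
$[I]+p\beta$, which is zero by (\ref{divide}). Its null--homotopy is trivial near
$\infty$, so it extends to $\sph^3$. \qed

\subsection{Proof of Proposition \ref{qdold}}

For $n=0$ take the inclusion $G\subset\sph^3$. Suppose that
$\varphi:E_n\to\sph^3$ is an equivariant quantum map of dimension $p^n$. By
(\ref{comp}), $\psi=\Phi\circ\varphi$ is an equivariant quantum map of dimension
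$p^{n+1}$. Composing $\varphi$ with the null--homotopy of Lemma \ref{null} gives a
null--homotopy $\Psi$ of $\psi$. We take it stationary near $t=0$ and $t=1$.

The space $E_{n+1}=E_n*G$ is the quotient of $E_n\times[0,1]\times G$ in which
$(x,0,g)$ does not depend on $g$ and $(x,1,g)$ does not depend on $x$. The action
is $h(x,t,g)=(hx,t,hg)$. Put
$$
\varphi'_{(x,t,g)}=g_*\Psi_{(g^{-1}x,\,t)}\;.
$$
For $t$ near $0$ this equals $\psi_x$, by the equivariance of $\psi$. For $t$
near $1$ it equals $\delta_gI$. Thus $\varphi'$ is well defined on $E_{n+1}$ and
has the form (\ref{loc}) near every point. It is equivariant by construction.
\qed

\section{Conclusions}

Proposition \ref{main} gives the exact threshold for each of the three rules
named in the Introduction. All three are defined by bounds on multiplicities, so
one only has to solve (\ref{bal}).

{\it Rainbow colourings} with $q$ colours, $2\leq q\leq k$. The rule is balanced
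for $q=k$. For $q<k$, equation (\ref{bal}) forces $f$ to be constant, hence zero.
The chromatic number is therefore unbounded exactly when $q\leq k-1$.

{\it Strong colourings} with $q\geq k$ colours. By the same computation, the
chromatic number is unbounded exactly when $q\geq k+1$.

{\it Two--colourings} in which each edge has between $l$ and $m$ vertices of the
first colour, $0<l\leq m<k$. The chromatic number is unbounded exactly when
$l<m$. For odd $k$ this includes colourings of discrepancy one.

The quantum colourings we have constructed can be made compatible at any
prescribed distance, in the sense of \cite{Ci2}. The points that occur in
vertices of $X$ at bounded distance from one another lie within $O(\varepsilon)$
of a single $G$--orbit. For small $\varepsilon$ their measurements are therefore
built from the same projections $Q_j$.

The same hypergraphs are gap instances for the basic semidefinite relaxation. One
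takes the projections $P_v(a)$ as vectors, with the normalized trace as inner
product, and the normalized traces of the products in (\ref{qcol}) as local
distributions.

We have not classified all rules. Consider the Boolean rule of arity five that
allows exactly one or exactly four entries equal to $1$. It is not balanced. It
is not aperiodic either, because each of its words has period five. Neither Lemma
\ref{round} nor Proposition \ref{main} applies to it, and we do not know whether
its quantum colourings bound the chromatic number.

\end{document}
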